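\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\mathrm{Id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The number of real eigenvalues of real Ginibre products]{Products of real Ginibre matrices:\\ The number of real eigenvalues for an arbitrary number of factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

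\begin{abstract}
We study the number of real eigenvalues of a product of $m$ real Ginibre matrices of size $N$, where $m$ may depend on $N$ in any way. Akemann and Byun found the leading order of its mean and variance for $m=\alpha N$. We determine the mean with an error $O(1/m)$, uniformly in $N$. We then prove that the number of complex conjugate pairs is a sum of independent Bernoulli variables for all $N$ and $m$, which answers a question of Forrester. The spectrum becomes entirely real in a window of width $N$ around $m=8N\log N-12N\log\log N$. A local central limit theorem holds below this window, and a Poisson law inside it. We also obtain a large deviation principle for $m=O(N)$, and the logarithmic asymptotics of the probabilities that all or none of the eigenvalues are real. The latter has a further transition at $m\asymp N/\log^2N$.
\end{abstract}

\maketitle

\section{Introduction and discussion of main results}\label{S:intro}

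Long products of random matrices have served as models of chaotic dynamics since the work of Furstenberg and Kesten \cite{FK}. When the factors are real, part of the spectrum lies on the real axis, and the size of this part depends strongly on the number $m$ of factors. A single real Ginibre matrix of size $N$ has about $\sqrt{2N/\pi}$ real eigenvalues, by a theorem of Edelman, Kostlan and Shub \cite{EKS}. At the other extreme, Lakshminarayan \cite{La} noticed, and Forrester \cite{Fo14} proved, that the whole spectrum is real with high probability if $m\to\infty$ at fixed $N$. Exact formulas at finite $N$ and $m$ are due to Forrester and Ipsen \cite{FI}. They led to a detailed picture for fixed $m$ \cite{Si,LMS,FS}.

For complex matrices, the passage between these two limits takes place when $m$ is proportional to $N$, see \cite{ABK}. Akemann and Byun \cite{AB} introduced this critical regime for real matrices, and computed the limiting mean, variance and density of the real eigenvalues. To our knowledge, their results remain the strongest available when both $m$ and $N$ grow. In this article we sharpen their theorem on the mean, remove the assumption that $m$ is proportional to $N$, and pass from the first two moments to the whole distribution.

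\bigskip

Let $X_1,\dots,X_m$ be independent $N\times N$ matrices with independent standard real Gaussian entries, and let $\cN_N(m)$ count the real eigenvalues of $P_m:=X_1\cdots X_m$. We allow $N\ge2$ to have either parity, and write $N=2n+\epsilon_N$ with $\epsilon_N\in\{0,1\}$. Put
\[
E_N(m):=\E\,\cN_N(m),\qquad V_N(m):=\Var\cN_N(m),\qquad p_{N,k}:=\PP(\cN_N(m)=k).
\]
Unless stated otherwise, limits are taken as $N\to\infty$ along a sequence $m=m_N$. The letter $C$ denotes positive constants that may change from line to line.

Our limits are expressed through a rounded Gaussian law and its Fourier series. With $Z$ a standard normal variable and $\Phi$ its distribution function, set
\begin{equation}\label{Qphi}
Q_\tau(l):=\PP\big(|\sqrt\tau Z-l|<\tfrac12\big),\quad l\in\Z,\qquad \phi_\tau(\theta):=\sum_{l\in\Z}Q_\tau(l)e^{il\theta}.
\end{equation}
The two functions found in \cite{AB} are
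\[
c(\alpha)=\int_0^1Q_{t/\alpha}(0)\,dt=\int_0^1\erf\sqrt{\frac{\alpha}{8t}}\,dt,\qquad s(\alpha)=\int_0^1\sum_{l\in\Z}Q_{t/\alpha}(l)^2\,dt.
\]
It is shown there that
\begin{equation}\label{casym}
c(\alpha)\sim\sqrt{\frac{2\alpha}{\pi}}\quad(\alpha\to0),\qquad 1-c(8y)\sim\frac{e^{-y}}{\sqrt\pi\,y^{3/2}}\quad(y\to\infty).
\end{equation}

\subsection{Expected number of real eigenvalues}

The mean has been studied in three separate regimes.
\begin{itemize}
\item \textbf{Fixed $N$ and $m\to\infty$:} $E_N(m)\to N$ by \cite{Fo14}.
\item \textbf{Fixed $m$ and $N\to\infty$:} $E_N(m)=\sqrt{2mN/\pi}+O(1)$. The leading term is due to Simm \cite{Si}, and the error bound to Little, Mezzadri and Simm \cite[Thm.~A.1]{LMS}.
\item \textbf{Critical regime $m=\alpha N$:} $E_N(m)=c(\alpha)N+o(N)$ for even $N$, by \cite[Thm.~1.1]{AB}.
\end{itemize}
Our first result contains all three.

\begin{thm}\label{T:mean}
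There is an absolute constant $C$ such that, for all $N\ge2$ and $m\ge1$,
\begin{equation}\label{mean}
\Big|E_N(m)-1-(N-1)\,c\Big(\frac m{N-1}\Big)\Big|\le\frac Cm.
\end{equation}
Moreover, if $m=o(N^2)$, then
\begin{equation}\label{meanrel}
N-E_N(m)\sim N\big(1-c(m/N)\big).
\end{equation}
\end{thm}

In the critical regime, \eqref{mean} becomes
\[
E_N(\alpha N)=c(\alpha)N+\erfc\sqrt{\alpha/8}+O(1/N).
\]
It also gives $E_N(m)\sim\sqrt{2mN/\pi}$ whenever $m=o(N)$, as was anticipated in \cite{AB}. The same paper suggests that $E_N(m)=N+o(1)$ for $m\gg N$. By \eqref{meanrel}, this requires $m$ to be at least of order $N\log N$, although $E_N(m)\sim N$ does hold for all $m\gg N$.

\subsection{Distribution of the number of real eigenvalues}

The following is known about the fluctuations.
\begin{itemize}
\item \textbf{A single matrix:} For $m=1$ and even $N$, the polynomial $\sum_kp_{N,2k}z^k$ is given by the determinant of a symmetric matrix \cite{KPTTZ}. Its zeros are therefore real, and a local central limit theorem follows \cite{BF}.
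\item \textbf{Fixed $m$ and $N\to\infty$:} FitzGerald and Simm \cite{FS} proved a central limit theorem, with $V_N(m)\sim(2-\sqrt2)E_N(m)$.
\item \textbf{Critical regime $m=\alpha N$:} $V_N(m)\sim2N(c(\alpha)-s(\alpha))$ for even $N$, by \cite[Thm.~1.2]{AB}.
\end{itemize}
For $m\ge2$ the relevant matrix is not symmetric. Forrester \cite[Sect.~4]{Fo24} found numerically that the zeros are still real for $m=2$ and $N=6$, and left open both the mechanism and the local limit theorem. We show that the mechanism is total positivity.

\begin{thm}\label{T:bern}
For all $N\ge2$ and $m\ge1$, there are numbers $1>\lambda_1>\dots>\lambda_n>0$ such that
\begin{equation}\label{bern}
\sum_{k=0}^np_{N,2k+\epsilon_N}\,z^k=\prod_{i=1}^n(1-\lambda_i+\lambda_iz).
\end{equation}
Thus the zeros are negative and simple, and $(\cN_N(m)-\epsilon_N)/2$ is distributed as a sum of independent Bernoulli variables with means $\lambda_1,\dots,\lambda_n$.
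\end{thm}

The limit law is decided by the parameter
\[
x_N:=\frac m{8N}-\log N+\frac32\log\log N.
\]

\begin{thm}\label{T:limit}
If $m=o(N^2)$, then
\begin{equation}\label{var}
V_N(m)\sim2N\big(c(m/N)-s(m/N)\big).
\end{equation}
Furthermore, the following hold for every sequence $m=m_N$.
\begin{enumerate}[label=(\roman*)]
\item If $x_N\to-\infty$, then $V_N(m)\to\infty$, and $(\cN_N(m)-E_N(m))/\sqrt{V_N(m)}$ converges in law to $Z$. With an absolute constant $C$,
\begin{equation}\label{lclt}
\sup_{k\in N+2\Z}\Big|\frac{\sqrt{V_N(m)}}2\,p_{N,k}-\Phi'\Big(\frac{k-E_N(m)}{\sqrt{V_N(m)}}\Big)\Big|\le\frac C{\sqrt{V_N(m)}}.
\end{equation}
\item If $x_N\to x\in\R$, then the number $(N-\cN_N(m))/2$ of complex conjugate pairs converges in law to a Poisson variable of mean $e^{-x}/(2\sqrt\pi)$. In particular,
\[
p_{N,N}\to\exp\Big(-\frac{e^{-x}}{2\sqrt\pi}\Big).
\]
\item If $x_N\to+\infty$, then $N-E_N(m)\to0$ and $p_{N,N}\to1$.
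\end{enumerate}
\end{thm}

\subsection{Large deviations}

The earlier results that we know of concern a fixed number of factors.
\begin{itemize}
\item \textbf{A single matrix:} Edelman \cite{Ed} showed that $p_{N,N}=2^{-N(N-1)/4}$. Kanzieper, Poplavskyi, Timm, Tribe and Zaboronski \cite{KPTTZ} proved that $-\log p_{N,0}\sim\zeta(3/2)\sqrt{N/(2\pi)}$ for even $N$. Deviations for the elliptic ensemble, which includes this case, are treated in \cite{BMS,ABL,BJLS}. Asymptotics of all cumulants are given in \cite{BL}.
\item \textbf{Fixed $m$ and $N\to\infty$:} The limit of $N^{-2}\log p_{N,N}$ was computed in \cite{Fo14}.
\end{itemize}
For $u\in\R$ and $\alpha>0$, define
\begin{align*}
\Lambda_\alpha(u)&:=\frac1{2\pi\sqrt\alpha}\int_0^1\!\!\int_0^\pi\log\big(1+(e^{2u}-1)\phi_{t/\alpha}(\theta)\big)\,d\theta\,dt,\\
\Lambda_0(u)&:=\frac1\pi\int_0^\infty\log\big(1+(e^{2u}-1)e^{-\theta^2/2}\big)\,d\theta.
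\end{align*}

\begin{thm}\label{T:ldp}
Suppose that $m/N\to\alpha\in[0,\infty)$. Then, for every $u\in\R$,
\[
\frac1{\sqrt{mN}}\log\E\,e^{u\cN_N(m)}\to\Lambda_\alpha(u).
\]
Consequently, $\cN_N(m)/\sqrt{mN}$ satisfies a large deviation principle with speed $\sqrt{mN}$ and good rate function $x\mapsto\sup_{u}(ux-\Lambda_\alpha(u))$.
\end{thm}

The constants of \cite{AB} reappear as $\sqrt\alpha\,\Lambda_\alpha'(0)=c(\alpha)$ and $\sqrt\alpha\,\Lambda_\alpha''(0)=2(c(\alpha)-s(\alpha))$. Theorem~\ref{T:ldp} does not determine the probabilities of the two extreme values of $\cN_N(m)$. These are the subject of our last result.

\begin{thm}\label{T:ext}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The probability of an entirely real spectrum satisfies
\[
-\log p_{N,N}\sim
\begin{cases}
\dfrac{\pi^2N^2}{24\,m}&\text{if }m\to\infty,\ m=o(N),\\[3mm]
-\dfrac N{2\pi}\displaystyle\int_0^1\!\!\int_0^\pi\log\phi_{t/\alpha}(\theta)\,d\theta\,dt&\text{if }m/N\to\alpha\in(0,\infty),\\[3mm]
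\dfrac N2\big(1-c(m/N)\big)&\text{if }m/N\to\infty,\ m=o(N^2).
\end{cases}
\]
\item For every sequence $m=m_N$,
\[
-\log p_{N,\epsilon_N}\sim\frac{\zeta(3/2)}{\sqrt{2\pi}}\sqrt{mN}+\frac1{16}\,m\log N.
\]
\end{enumerate}
\end{thm}

The two terms in (ii) exchange dominance at $m\asymp N/\log^2N$, before the critical regime is reached. For $m=\alpha N$, the absence of real eigenvalues thus has a cost of order $N\log N$, which exceeds the speed in Theorem~\ref{T:ldp}.

\medskip

\noindent{\bf Organisation of the paper.} Section~\ref{S:prelim} expresses the generating function through a substochastic matrix $M$ and estimates its entries. Theorem~\ref{T:mean} is proved in Section~\ref{S:mean}. In Section~\ref{S:bern} we show that $M$ is totally positive, which gives Theorem~\ref{T:bern}. Section~\ref{S:limit} treats the traces of the powers of $M$ and contains the proofs of Theorems~\ref{T:limit} and~\ref{T:ldp}. Theorem~\ref{T:ext} is proved in Section~\ref{S:ext}.

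\section{Preliminaries}\label{S:prelim}

This section puts the formula of Forrester and Ipsen into a probabilistic form. We then write its entries as Gaussian mixtures, which takes the place of the asymptotic analysis of Meijer $G$-functions.

\bigskip

For $a>0$, let $L_a$ be the logarithm of a product of $m$ independent gamma variables of shape $a$ and scale $1$. Its density has the form
\begin{equation}\label{fa}
f_a(x)=\Gamma(a)^{-m}e^{ax}w(x),
\end{equation}
where $w>0$ does not depend on $a$. Its mean is $m\psi(a)$ and its variance is $m\psi'(a)$, where $\psi=\Gamma'/\Gamma$. We often use the bounds $1/a\le\psi'(a)\le1/a+1/a^2$. The distribution function $F_a$ decreases in $a$. We set $L_0:=-\infty$ and $F_0:=1$.

With $L'_u$ an independent copy of $L_u$, put $b(a,u):=\PP(L_a<L_u')$. For $v\ge\frac12$, let
\begin{equation}\label{Mdef}
M(a,v):=b(a,v+\tfrac12)-b(a,v-\tfrac12)=\int_\R f_a\,g_v\,dx,\qquad g_v:=F_{v-1/2}-F_{v+1/2}.
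\end{equation}
We denote by $M$ the $n\times n$ matrix with these entries and index set
\[
I:=\big\{\tfrac{N-1}2,\tfrac{N-3}2,\dots\big\}\cap(0,\infty).
\]
Its entries are non-negative, and the sum of row $a$ is at most $b(a,N/2)<1$. Throughout, $\|\cdot\|$ is the maximal absolute row sum, so that $\|M\|<1$.

\begin{lem}[{cf.\ \cite[Thm.~1]{FI}}]\label{L:det}
The left-hand side of \eqref{bern} equals $\det(\Id+(z-1)M)$.
\end{lem}

\begin{proof}
Let $\omega$ be the $m$-fold multiplicative convolution of $e^{-x^2/2}$. Put $r_{2j}(x)=x^{2j}$, $r_{2j+1}(x)=x^{2j+1}-(2j)^mx^{2j-1}$ and
\[
A_{j,k}=\int_{\R^2}\omega(x)\omega(y)\,r_{j-1}(x)r_{k-1}(y)\sgn(y-x)\,dx\,dy,\qquad 1\le j,k\le N.
\]
Let $\Omega$ be the antisymmetric matrix whose only non-zero entries above the diagonal are $\Omega_{2j-1,2j}=(2\sqrt{2\pi}\,\Gamma(2j-1))^m$, $j\le n$. It is proved in \cite[Sects.~3.1 and 3.2]{FI} that the generating function is a constant multiple of the Pfaffian of $\Omega+(z-1)A$. For odd $N$, this matrix is to be bordered by the vector $(\int\omega\,r_{j-1})_{j\le N}$.

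Set $\omega_j:=\int|x|^{j-1}\omega(x)\,dx=(2^{j/2}\Gamma(j/2))^m$. Then $\Omega_{2j-1,2j}=\omega_{2j-1}\omega_{2j}$ and $(2k)^m\omega_{2k}=\omega_{2k+2}$. Under the density $|x|^{j-1}\omega(x)/\omega_j$, the variable $\log(x^2/2^m)$ has the law of $L_{j/2}$. Averaging $\sgn(y-x)$ over $x\mapsto-x$ gives $\sgn(y)\mathbf 1_{|x|<|y|}$. Hence
\[
A_{2j-1,2k}=\omega_{2j-1}\omega_{2k}\big(b(j-\tfrac12,k)-b(j-\tfrac12,k-1)\big).
\]
The entries $A_{j,k}$ with $j+k$ even vanish, and so do the border entries with even index. The Pfaffian is therefore a constant multiple of the determinant of
\[
\Big[\delta_{jk}+(z-1)\big(b(j-\tfrac12,k)-b(j-\tfrac12,k-1)\big)\Big]_{j\le n+\epsilon_N,\;k\le n},
\]
with a last column of ones appended if $N$ is odd. Taking $z=1$ shows that this determinant is exactly the generating function. This settles the even case.

For odd $N$, replace column $k\le n$ by the sum of the first $k$ columns, and then subtract row $j+1$ from row $j$ for $j=1,\dots,n$. The last column becomes $(0,\dots,0,1)^T$. Since $b(u,a)=1-b(a,u)$, the upper left block becomes $[\delta_{jk}+(z-1)M(k,j)]$.
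\end{proof}

The next lemma is a form of the normal variance-mean mixture representation of the logarithm of a ratio of gamma variables, due to Barndorff-Nielsen, Kent and S{\o}rensen \cite{BKS}. We include its short proof.

\begin{lem}\label{L:mix}
Let $\gamma_0,\gamma_1,\dots$ be independent gamma variables of shape $m$ and scale $1$. For $a,u>0$,
\[
b(a,u)=\E\,\Phi\big((u-a)\sqrt{W(a,u)}\big),\qquad W(a,u):=\frac12\sum_{k\ge0}\frac{\gamma_k}{(a+k)(u+k)}.
\]
\end{lem}

\begin{proof}
By Euler's product for the gamma function, the characteristic function of $L'_u-L_a$ is
\[
\Big(\frac{\Gamma(u+i\theta)\Gamma(a-i\theta)}{\Gamma(u)\Gamma(a)}\Big)^m=\prod_{k\ge0}\Big(1+\frac{\theta^2-i\theta(u-a)}{(a+k)(u+k)}\Big)^{-m}=\E\,e^{-2W(\theta^2-i\theta(u-a))}.
\]
So $L'_u-L_a$ has the law of $2(u-a)W+2\sqrt W Z$, with $Z$ independent of $W$.
\end{proof}

The diagonal of $M$ is described by the numbers $q_j:=b(\frac{j+1}2,\frac j2)$, where $q_0=0$. Indeed,
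\begin{equation}\label{diag}
1-M(a,a)=q_{2a}+q_{2a-1}.
\end{equation}

\begin{lem}\label{L:q}
For $j\ge1$, the number $q_j$ increases in $j$ and decreases in $m$. There is $j^*\in[j-\frac12,j]$ with $j^*=j-\frac12+O(1/j)$ such that, for $t_j:=m/(8j^*)$ and $\nu_j:=m(j+1)/2$,
\begin{equation}\label{qbounds}
\erfc\sqrt{t_j}\le2q_j\le\frac2\pi\int_0^{\pi/2}\Big(1+\frac{t_j}{\nu_j\cos^2\theta}\Big)^{-\nu_j}d\theta.
\end{equation}
In particular, uniformly in $j$ and $m$,
\begin{equation}\label{qlog}
2q_j\le\frac{8j}m,\qquad-\log q_j=\frac m{8j}+O\Big(1+\sqrt{\frac mj}+\frac m{j^2}\Big).
\end{equation}
\end{lem}

\begin{proof}
Lemma~\ref{L:mix} gives
\[
2q_j=\E\erfc\sqrt{T},\qquad T=\sum_{k\ge0}w_k\gamma_k,\qquad w_k=\frac1{4(j+2k)(j+2k+1)}.
\]
Both monotonicity statements follow. Define $j^*$ by $t_j=\E T$. Then
\[
\frac1{j^*}=2\sum_{k\ge0}\frac{(-1)^k}{j+k}=\int_0^\infty\frac{e^{-(j-1/2)x}}{\cosh(x/2)}\,dx.
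\]
The claims on $j^*$ follow from $\max(e^{-x/2},1-x^2/8)\le1/\cosh(x/2)\le1$.

For $y>0$ we have $\E e^{-yT}=\prod_k(1+yw_k)^{-m}$, and by concavity
\[
\frac{w_k}{w_0}\log(1+yw_0)\le\log(1+yw_k)\le yw_k.
\]
Now $t_j/w_0\ge\nu_j\ge1$, and $(1+x/\nu)^{-\nu}$ decreases in $\nu$. Hence $e^{-yt_j}\le\E e^{-yT}\le(1+yt_j/\nu_j)^{-\nu_j}$. We obtain \eqref{qbounds} from Craig's formula
\begin{equation}\label{craig}
\erfc\sqrt t=\frac2\pi\int_0^{\pi/2}e^{-t/\cos^2\theta}\,d\theta.
\end{equation}
Finally, \eqref{qlog} follows from $\erfc\sqrt t\ge e^{-t}/(C+C\sqrt t)$ and
\begin{equation}\label{elem}
(1+x/\nu)^{-\nu}\le\min\big(1/x,\;e^{-x+x^2/(2\nu)}\big),\qquad x>0,\ \nu\ge1,
\end{equation}
because $t_j=m/(8j)+O(m/j^2)$ and $t_j^2/\nu_j=O(m/j^3)$.
\end{proof}

The second part of the following lemma is a uniform and quantitative counterpart of \cite[Prop.~2.3]{AB}.

\begin{lem}\label{L:entries}
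\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For all $a,v\in I$, we have $M(a,v)\le\sqrt{m/v}$.
\item Let $\max(1,\sqrt{a/m})\le D\le a/4$, and let $v,v'\in a+\Z$ lie within distance $D$ of $a$. Then
\[
\big|M(v,v')-Q_{2a/m}(v'-v)\big|\le C\sqrt{\frac ma}\,\frac Da.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The bound is trivial for $v\le1$. By \eqref{fa}, $\partial_uf_u(x)=(x-m\psi(u))f_u(x)$, so that
\[
|\partial_uF_u(x)|\le\tfrac12\E|L_u-m\psi(u)|\le\tfrac12\sqrt{m\psi'(u)}.
\]
For $v\ge\frac32$ and $u\ge v-\frac12$ we have $\psi'(u)\le3/v$. Thus $g_v\le\sqrt{m/v}$, and (i) follows from \eqref{Mdef}.

(ii) Let $|u-v'|\le\frac12$, $S=\sqrt{W(v,u)}$ and $S_0=\sqrt{m/(2a)}$. The definition of $W$ gives $\E S^2=S_0^2(1+O(D/a))$ and $\Var S^2=O(m/a^3)$. Therefore
\[
\E|S-S_0|\le\frac{\E|S^2-S_0^2|}{S_0}\le CS_0\Big(\frac Da+\frac1{\sqrt{ma}}\Big)\le CS_0\frac Da.
\]
Moreover $|\partial_uS|\le S/(2u)$, and $x\mapsto x\Phi'(yx)$ is $1$-Lipschitz for every $y$. By Lemma~\ref{L:mix},
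\[
\partial_ub(v,u)=\E\big[\Phi'((u-v)S)\,(S+(u-v)\partial_uS)\big]=S_0\Phi'((u-v)S_0)+O(S_0D/a).
\]
It remains to integrate over $|u-v'|\le\frac12$.
\end{proof}

\section{Proof of Theorem \ref{T:mean}}\label{S:mean}

The proof compares an exact sum for the mean with an integral. By Lemma~\ref{L:det} and \eqref{diag},
\begin{equation}\label{Esum}
N-E_N(m)=2\Tr(\Id-M)=2\sum_{j=1}^{N-1}q_j.
\end{equation}
Let $H(x):=\erfc(1/\sqrt{8x})$. Then $\erfc\sqrt{t_j}=H(j^*/m)$, and for $y>0$,
\begin{equation}\label{Hint}
\int_0^yH(x/m)\,dx=y\big(1-c(m/y)\big).
\end{equation}

\begin{proof}[Proof of \eqref{mean}]
We first claim that, for $\nu\ge1$ and $x>0$,
\[
0\le(1+x/\nu)^{-\nu}-e^{-x}\le\frac C\nu\min(x,1/x).
\]
By \eqref{elem}, the difference is at most $\frac{x^2}{2\nu}(1+x/\nu)^{-\nu}$. This suffices if $x\le1$. It also suffices if $\nu\ge3$, since then $(1+x/\nu)^{-\nu}\le(1+x/3)^{-3}$. In the remaining case the difference is at most $1/x\le3/(\nu x)$.

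Take $x=t_j/\cos^2\theta$ and integrate. By \eqref{qbounds} and \eqref{craig},
\[
0\le2q_j-H(j^*/m)\le\frac C{\nu_j}\min\big(\sqrt{t_j},1/t_j\big)\le\frac C{mj}\min\Big(\sqrt{\frac mj},\frac jm\Big).
\]
Next, $H'(x)=(8\pi)^{-1/2}x^{-3/2}e^{-1/(8x)}\le C\min(x^{-1/2},x)$. Since $j^*=j-\frac12+O(1/j)$, the last bound in the display also holds for $|H(j^*/m)-H((j-\frac12)/m)|$. The sum of this bound over all $j\ge1$ is $O(1/m)$. Finally, the midpoint rule gives
\[
\sum_{j\ge1}\Big|H\Big(\frac{j-1/2}m\Big)-\int_{j-1}^jH(x/m)\,dx\Big|\le\frac1{8m}\int_0^\infty|H''(x)|\,dx=O(1/m).
\]
Now \eqref{mean} follows from \eqref{Esum} and \eqref{Hint} with $y=N-1$.
\end{proof}

\begin{proof}[Proof of \eqref{meanrel}]
If $m=O(N)$, the claim follows from \eqref{mean}. By passing to subsequences, we may therefore assume that $m/N\to\infty$. Uniformly for $N/2\le j<N$, we then have $t_j\to\infty$ and $t_j^2/\nu_j\to0$. Split the integral in \eqref{qbounds} at $\cos^2\theta=\frac12$. On the part where $\cos^2\theta<\frac12$, bound the integrand by its value at the splitting point. With \eqref{elem}, this gives
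\[
\erfc\sqrt{t_j}\le2q_j\le e^{2t_j^2/\nu_j}\big(\erfc\sqrt{t_j}+e^{-2t_j}\big).
\]
For $j\le x\le j+1$ we have $m/(8x)=t_j+O(m/N^2)=t_j+o(1)$. As $\erfc\sqrt t\sim e^{-t}/\sqrt{\pi t}$, it follows that
\[
2q_j\sim H(j^*/m)\sim\int_j^{j+1}H(x/m)\,dx,
\]
uniformly for $N/2\le j<N$. Both $q_j$ and $H$ are increasing. Hence the terms $j<N/2$ of \eqref{Esum}, and the integral over $[0,\lceil N/2\rceil]$, are $O(Ne^{-m/(5N)})$. By \eqref{casym}, this is negligible compared with $N(1-c(m/N))$. We conclude by \eqref{Hint} with $y=N$.
\end{proof}

\section{Proof of Theorem \ref{T:bern}}\label{S:bern}

We use two classical facts, for which we refer to \cite[Chs.~2 and 5]{Pi}. By Fekete's criterion, all minors of a matrix are positive as soon as those with consecutive rows and consecutive columns are positive. By the theorem of Gantmacher and Krein, a square matrix all of whose minors are positive has positive and simple eigenvalues. The minors that we need have an explicit form.

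\begin{prop}\label{P:minor}
Let $a,v\in I$ and $r\ge1$. Let $U_0,\dots,U_{r-1},Y_0,\dots,Y_r$ be independent, where $U_i$ has the law of $L_{a+i}$ and $Y_j$ that of $L_{v-1/2+j}$. Let $\mathcal A$ be the event $\{Y_0<U_0<Y_1<\dots<U_{r-1}<Y_r\}$. Then
\[
\det\big[M(a+i,v+j)\big]_{i,j=0}^{r-1}=\E\Big[\mathbf 1_{\mathcal A}\prod_{i<j}(1-e^{U_i-U_j})\prod_{i<j}(1-e^{Y_i-Y_j})\Big]>0.
\]
\end{prop}

\begin{proof}
By \eqref{Mdef} and Andr\'eief's identity, the minor equals
\begin{equation}\label{andreief}
\int_{x_0<\dots<x_{r-1}}\det[f_{a+j}(x_i)]\,\det[g_{v+j}(x_i)]\,dx.
\end{equation}
By \eqref{fa} and Vandermonde's formula, for any $u>0$,
\begin{equation}\label{vdm}
\det[f_{u+j}(x_i)]=\prod_if_{u+i}(x_i)\prod_{i<j}(1-e^{x_i-x_j}).
\end{equation}
The points $x_i$ cut $[-\infty,\infty)$ into consecutive intervals $\Delta_0,\dots,\Delta_r$. Consider the matrix $[\PP(Y_j\in\Delta_i)]_{i,j=0}^r$. Replace each row by its sum with all preceding rows. Row $i<r$ now has the entries $F_{v-1/2+j}(x_i)$, and the last row consists of ones. Subtracting column $j+1$ from column $j$ for $j=0,\dots,r-1$, we find
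\[
\det[g_{v+j}(x_i)]_{i,j=0}^{r-1}=\det[\PP(Y_j\in\Delta_i)]_{i,j=0}^r.
\]
If $v>\frac12$, multilinearity in the rows and \eqref{vdm} show that the right-hand side is
\[
\E\Big[\prod_{i=0}^r\mathbf 1_{Y_i\in\Delta_i}\prod_{i<j}(1-e^{Y_i-Y_j})\Big].
\]
If $v=\frac12$, then $Y_0=-\infty$ and the first column is $(1,0,\dots,0)^T$. The same argument, applied to the complementary minor, gives the same formula. Inserting it and \eqref{vdm} into \eqref{andreief} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bern}]
By Proposition~\ref{P:minor} and Fekete's criterion, all minors of $M$ are positive. Its eigenvalues $\lambda_1>\dots>\lambda_n$ are thus positive and simple, and $\lambda_1\le\|M\|<1$. Lemma~\ref{L:det} now gives \eqref{bern}.
\end{proof}

For the same reason, every principal submatrix of $M$ has its eigenvalues in $(0,1)$.

\section{Proof of Theorems \ref{T:limit} and \ref{T:ldp}}\label{S:limit}

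We regard $M$ as the transition matrix of a killed Markov chain. Near a state $a$, this chain is close to the random walk with step law $Q_{2a/m}$, and this determines the traces of the powers of $M$. We begin with the walk. Its return probabilities are
\begin{equation}\label{return}
Q_\tau^{*k}(0)=\frac1\pi\int_0^\pi\phi_\tau(\theta)^k\,d\theta\le\max_lQ_\tau(l)\le\tau^{-1/2},\qquad k\ge1.
\end{equation}
Put $c_k(\alpha):=\int_0^1Q^{*k}_{t/\alpha}(0)\,dt$, so that $c_1=c$ and $c_2=s$.

\begin{lem}\label{L:symbol}
The function $\phi_\tau$ is strictly positive for each $\tau>0$. For $\tau\ge2$ and $k\ge1$, we have $Q^{*k}_\tau(0)\le C/\sqrt{k\tau}$. For fixed $k$, we have $c_k(\alpha)\sim\sqrt{2\alpha/(\pi k)}$ as $\alpha\to0$.
\end{lem}

\begin{proof}
Let $\chi(x)=e^{-\tau x^2/2}/x$ and $0<\theta\le\pi$. Poisson summation gives
\[
\phi_\tau(\theta)=2\sin\frac\theta2\,\sum_{l\ge0}(-1)^l\big[\chi(2\pi l+\theta)+\chi(2\pi l+2\pi-\theta)\big].
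\]
The brackets decrease strictly to zero, so the sum is positive.

Now let $\tau\ge2$. Separate the term $\chi(\theta)$, and apply the mean value theorem to the differences $\chi(2\pi l-\theta)-\chi(2\pi l+\theta)$ for $l\ge1$. Since $|\chi'(x)|=(\tau+x^{-2})e^{-\tau x^2/2}$, we get
\[
\Big|\phi_\tau(\theta)-\frac{\sin(\theta/2)}{\theta/2}e^{-\tau\theta^2/2}\Big|\le4\tau\theta^2e^{-\tau\pi^2/2}\le\frac{\tau\theta^2}8e^{-\tau\theta^2/4}.
\]
Thus $\phi_\tau(\theta)\le e^{-\tau\theta^2/8}$, which proves the second claim. We also see that $\phi_\tau(\theta/\sqrt\tau)\to e^{-\theta^2/2}$ as $\tau\to\infty$, whence $\sqrt\tau\,Q_\tau^{*k}(0)\to(2\pi k)^{-1/2}$. The third claim follows from \eqref{return} and dominated convergence.
\end{proof}

\begin{prop}\label{P:trace}
Let $m\le KN$. There is a constant $C_K$ such that, for all $k\ge1$,
\begin{gather}
\sum_{a\in I}\big|M^k(a,a)-Q^{*k}_{2a/m}(0)\big|\le C_Kk\,(mN)^{1/3},\label{tr1}\\
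\Big|\Tr M^k-\frac N2c_k(m/N)\Big|\le C_Kk\,(mN)^{1/3}.\label{tr2}
\end{gather}
\end{prop}

\begin{proof}
For $a\in I$, set $\rho=\sqrt{m/a}$, $\ell=(ma)^{1/8}$, $D=\ell/\rho$ and $Q=Q_{2a/m}$. By Lemma~\ref{L:entries}(i) and \eqref{return}, both $M^k(a,a)$ and $Q^{*k}(0)$ are at most $\min(1,\rho)$.

Let $a_0=\max(m^{3/5},64)$. The indices $a<a_0$ contribute $O(a_0)=O((mN)^{3/10})$ to \eqref{tr1}. For $a\ge a_0$ we have $\max(1,\sqrt{a/m})\le D\le a/4$. Among these indices, those with $a+D>N/2$ exceed $2N/5$, and there are at most $1+N^{5/8}m^{-3/8}$ of them. They contribute $O((mN)^{1/8})$.

For each remaining $a$, the set $J=\{v\in a+\Z:|v-a|\le D\}$ lies in $I$. Let $M_J$ be the restriction of $M$ to $J$, and let $B=[Q(v'-v)]_{v,v'\in J}$. By Lemma~\ref{L:entries}(ii), the entries of $M_J-B$ are $O(\rho\ell^{-3})$. Since $|J|\le3D$, we have $\|M_J-B\|\le C\ell^{-2}$. Both matrices are substochastic, so
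\begin{equation}\label{powers}
\|M_J^{k-1}-B^{k-1}\|\le Ck\ell^{-2}.
\end{equation}
The identity $M_J^k-B^k=M_J^{k-1}(M_J-B)+(M_J^{k-1}-B^{k-1})B$ then yields
\[
|M_J^k(a,a)-B^k(a,a)|\le Ck\rho\ell^{-2}.
\]
It remains to account for paths that leave $J$. Rounding to the nearest integer at most doubles the modulus, so $Q$ has variance at most $8/\rho^2$. Kolmogorov's maximal inequality gives $1-\sum_vB^{k-1}(a,v)\le8k\ell^{-2}$. By \eqref{powers}, also $1-\sum_vM_J^{k-1}(a,v)\le Ck\ell^{-2}$. For both chains, the last step into $a$ has probability at most $\rho$. Therefore
\[
0\le M^k(a,a)-M_J^k(a,a)\le Ck\rho\ell^{-2},\qquad0\le Q^{*k}(0)-B^k(a,a)\le Ck\rho\ell^{-2}.
\]
The sum of $\rho\ell^{-2}=m^{1/4}a^{-3/4}$ over $a\in I$ is $O((mN)^{1/4})$. This proves \eqref{tr1}.

For \eqref{tr2}, note that $\frac N2c_k(m/N)=\int_0^{N/2}Q^{*k}_{2a/m}(0)\,da$ and
\[
|\partial_\tau Q_\tau^{*k}(0)|\le k\max_l|\partial_\tau Q_\tau(l)|\le k\tau^{-3/2}.
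\]
So the integral differs from the corresponding sum over $I$ by $O(a_0+k\sqrt{m/a_0})$, which is within the stated error.
\end{proof}

Suppose now that $m/N\to\alpha\in[0,\infty)$, and let $\sigma_N:=(mN)^{-1/2}\sum_i\delta_{\lambda_i}$. For $\alpha>0$, let $\sigma^{(\alpha)}$ be the image of the measure $dt\,d\theta/(2\pi\sqrt\alpha)$ on $(0,1)\times(0,\pi)$ under $\phi_{t/\alpha}(\theta)$. Let $\sigma^{(0)}$ be the image of $d\theta/\pi$ on $(0,\infty)$ under $e^{-\theta^2/2}$. All these measures are carried by $(0,1)$. By \eqref{tr2} and Lemma~\ref{L:symbol},
\begin{equation}\label{moments}
\int x^k\,d\sigma_N\to\int x^k\,d\sigma^{(\alpha)},\qquad k\ge1.
\end{equation}
For $\alpha=0$ the limit equals $(2\pi k)^{-1/2}$. For $\alpha>0$, \eqref{moments} also holds with $k=0$.

\begin{proof}[Proof of Theorem~\ref{T:limit}]
By Theorem~\ref{T:bern}, $V_N(m)=4\sum_i\lambda_i(1-\lambda_i)$. Passing to subsequences, we may assume that $m/N\to\alpha\in[0,\infty]$.

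If $\alpha<\infty$, then $x_N\to-\infty$. By \eqref{moments}, $V_N(m)/\sqrt{mN}$ has a positive limit. Hence $V_N(m)\to\infty$, and \eqref{var} follows from \eqref{tr2} with $k=1,2$.

Let $\alpha=\infty$, and put $\mu_N:=\sum_i(1-\lambda_i)=(N-E_N(m))/2$. By \eqref{diag} and \eqref{qlog},
\begin{equation}\label{nearone}
1-\lambda_n\le\|\Id-M\|\le2\max_{a\in I}(1-M(a,a))\le16N/m\to0.
\end{equation}
Thus $V_N(m)\sim4\mu_N$. With $\delta=1-Q_\tau(0)$, we have $Q_\tau(0)-\sum_lQ_\tau(l)^2=\delta+O(\delta^2)$. So $c-s\sim1-c$ at infinity, and \eqref{var} follows from \eqref{meanrel}.

If $x_N\to x\in\R$, then \eqref{meanrel} and \eqref{casym} give $\mu_N\to e^{-x}/(2\sqrt\pi)$. By Le Cam's inequality, the total variation distance between the law of $(N-\cN_N(m))/2$ and the Poisson law of mean $\mu_N$ is at most $\sum_i(1-\lambda_i)^2$. This tends to zero by \eqref{nearone}, which proves (ii).

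By \eqref{Esum} and Lemma~\ref{L:q}, $\mu_N$ decreases in $m$. Comparison with the sequences in (ii) shows that $\mu_N\to0$ if $x_N\to+\infty$, and that $\mu_N\to\infty$ if $x_N\to-\infty$. This proves (iii), and shows that $V_N(m)\to\infty$ in (i).

Finally, let $S$ be a sum of independent Bernoulli variables with mean $\mu$ and variance $\sigma^2$. Then $S$ is asymptotically normal as $\sigma\to\infty$, and
\[
\sup_{k\in\Z}\big|\sigma\,\PP(S=k)-\Phi'((k-\mu)/\sigma)\big|\le C/\sigma
\]
with an absolute constant, see \cite[Eq.~(25)]{Pit}. Taking $S=(\cN_N(m)-\epsilon_N)/2$ completes the proof of (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ldp}]
By \eqref{moments}, the finite measures $x\,d\sigma_N$ converge weakly on $[0,1]$ to $x\,d\sigma^{(\alpha)}$. The function $x^{-1}\log(1+(e^{2u}-1)x)$ extends continuously to $[0,1]$. Hence, by Theorem~\ref{T:bern},
\[
\frac{\log\E\,e^{u\cN_N(m)}}{\sqrt{mN}}=\frac{u\epsilon_N}{\sqrt{mN}}+\int\log\big(1+(e^{2u}-1)x\big)\,d\sigma_N\to\Lambda_\alpha(u).
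\]
The limit is finite and differentiable on all of $\R$. The G\"artner--Ellis theorem \cite[Thm.~2.3.6]{DZ} therefore gives the large deviation principle.
\end{proof}

\section{Proof of Theorem \ref{T:ext}}\label{S:ext}

By Lemma~\ref{L:det}, $p_{N,N}=\det M$ and $p_{N,\epsilon_N}=\det(\Id-M)$. These determinants are sensitive to eigenvalues near $0$ and near $1$ respectively, which \eqref{moments} does not control. We start with the smallest eigenvalue.

\begin{lem}\label{L:small}
If $m/N\to\alpha\in(0,\infty)$, then $\liminf\lambda_n>0$.
\end{lem}

\begin{proof}
Suppose that $\lambda_n\to0$ along a subsequence. Take a real eigenvector $y_N$ for $\lambda_n$, normalised by $\max|y_N|=y_N(a_N)=1$, and extend it by zero outside $I$. Along a further subsequence, $2a_N/m\to\tau\in[0,1/\alpha]$, the sets $I-a_N$ converge to an interval $\mathcal I\subset\Z$, and $y_N(a_N+l)\to y(l)$ for all $l\in\Z$. Here $y$ is bounded, vanishes outside $\mathcal I$, and satisfies $y(0)=1$.

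If $\tau=0$, then $\lambda_n\ge2M(a_N,a_N)-1\to1$ by \eqref{diag} and \eqref{qlog}, a contradiction.

If $\tau>0$, Lemma~\ref{L:entries}(ii) gives $M(a_N+l,a_N+l')\to Q_\tau(l'-l)$ for all fixed $l,l'$. Each row of the kernel \eqref{Mdef} has mass at most $1$, and $Q_\tau$ has mass $1$, so the rows converge in $\ell^1$. Hence $\sum_{l'}Q_\tau(l'-l)y(l')=0$ for $l\in\mathcal I$. Multiply this by $e^{-2\varepsilon|l|}y(l)$ and sum over $l$. With $\tilde y(l)=e^{-\varepsilon|l|}y(l)$, Parseval's identity and Young's inequality give
\begin{align*}
0&=\sum_{l,l'}\tilde y(l)\,Q_\tau(l'-l)\,e^{\varepsilon(|l'|-|l|)}\,\tilde y(l')\\
&\ge\Big(\min_\theta\phi_\tau(\theta)-\sum_lQ_\tau(l)(e^{\varepsilon|l|}-1)\Big)\sum_l\tilde y(l)^2.
\end{align*}
By Lemma~\ref{L:symbol}, the right-hand side is positive for small $\varepsilon>0$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ext} (i)]
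We have $\log p_{N,N}=\sum_i\log\lambda_i$. The third case follows from \eqref{nearone} and \eqref{meanrel}. The second follows from Lemma~\ref{L:small} and the weak convergence $\sigma_N\to\sigma^{(\alpha)}$.

In the first case, put $\kappa=N/m$, so that $\kappa\to\infty$ and $\kappa=o(N)$. The function $h(x)=\log(1-e^{-x})$ is negative, increasing and concave on $(0,\infty)$, and $\int_0^\infty h=-\pi^2/6$. Let $Y_1,\dots,Y_N$ now be independent, with $Y_j$ distributed as $L_{j/2}$, and put $y_j=m\psi(j/2)$. Proposition~\ref{P:minor}, applied to the whole matrix $M$, gives
\begin{equation}\label{gas}
p_{N,N}=\E\Big[\mathbf 1_{Y_1<\dots<Y_N}\exp\sum_{i<j,\ j-i\text{ even}}h(Y_j-Y_i)\Big].
\end{equation}

\emph{Lower bound.} Restrict \eqref{gas} to the event that $y_j<Y_j<y_{j+1}$ for all $j$. On this event, $Y_j-Y_{j-2k}\ge y_j-y_{j-2k+1}\ge(2k-1)m/j$. By concavity,
\[
\sum_{k\ge1}h\big((2k-1)m/j\big)\ge\frac j{2m}\int_0^\infty h=-\frac{\pi^2j}{12m}.
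\]
The density of $Y_j$ is log-concave, being a convolution of log-concave densities. A log-concave density with mean $0$ and variance $1$ is bounded below on $[-\frac19,\frac19]$ by a positive absolute constant \cite[Sect.~5]{LV}. Since $y_{j+1}-y_j\ge m/(j+1)$ and $\Var Y_j\le6m/j$, we get $\PP(y_j<Y_j<y_{j+1})\ge1/(C\sqrt\kappa)$. Therefore
\[
\log p_{N,N}\ge-\frac{\pi^2N(N+1)}{24m}-O(N\log\kappa)=-\Big(\frac{\pi^2}{24}+o(1)\Big)N\kappa.
\]

\emph{Upper bound.} Fix $\eta\in(0,1)$; the constants below may depend on $\eta$. As $h<0$, we may keep in \eqref{gas} only the pairs with $i\ge\eta N$ and $\eta\kappa\le j-i\le\kappa/\eta$. All sums below run over these pairs. For them,
\begin{equation}\label{dij}
d_{ij}:=y_j-y_i=\frac{m(j-i)}j+O(1/m)=\frac{m(j-i)}i+O(1/m),
\end{equation}
and the numbers $d_{ij}$ stay in a compact subset of $(0,\infty)$. By concavity,
\[
\sum h(Y_j-Y_i)\le\sum h(d_{ij})+\sum_{j\ge\eta N}\beta_j(Y_j-y_j),\qquad\beta_j:=\sum_{i<j}h'(d_{ij})-\sum_{i>j}h'(d_{ji}).
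\]
We always have $\beta_j=O(\kappa)$. Except for $O(\kappa)$ indices $j$ near $\eta N$ or $N$, the pairs $(j-2k,j)$ and $(j,j+2k)$ occur together, and then \eqref{dij} gives $\beta_j=O(\kappa/m)$. Since $\beta_j=o(N)$ and $j\ge\eta N$,
\[
\log\E\,e^{\beta_j(Y_j-y_j)}=m\Big(\log\frac{\Gamma(j/2+\beta_j)}{\Gamma(j/2)}-\beta_j\psi(j/2)\Big)=O(\beta_j^2/\kappa).
\]
The sum of these terms is $O(N\kappa/m^2+\kappa^2)=o(N\kappa)$. We drop the indicator in \eqref{gas} and use independence. By \eqref{dij}, $\sum h(d_{ij})$ is asymptotically a Riemann sum, so that
\[
\limsup\frac{\log p_{N,N}}{N\kappa}\le\frac12\int_\eta^1\!\int_\eta^{1/\eta}h(x/t)\,dx\,dt.
\]
The right-hand side tends to $-\pi^2/24$ as $\eta\to0$.
\end{proof}

We turn to the eigenvalues near $1$. For $a\in I$, let $M_{\ge a}$ be the restriction of $M$ to $\{v\in I:v\ge a\}$. The matrix $G_a:=(\Id-M_{\ge a})^{-1}=\sum_{k\ge0}M_{\ge a}^k$ has non-negative entries.

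\begin{lem}\label{L:green}
For $a\in I$, we have $\|G_a\|\le N^2/q_{2a}$. If $a\ge1$, then also
\begin{equation}\label{greendiag}
\frac1{2q_{2a}}\le G_a(a,a)\le\frac1{q_{2a-1}}.
\end{equation}
\end{lem}

\begin{proof}
Fix $v\in I$ with $v\ge a$, and set $b(v,u)=0$ for $u\le0$. Define an integer-valued variable $\xi$ by $\PP(\xi\le l)=b(v,v+l+\frac12)$. Then $\xi\ge-v\ge-n$, and $\PP(\xi=l)=M(v,v+l)$ whenever $v+l\in I$. Since $W(v,u)$ decreases in $u$, Lemma~\ref{L:mix} shows that $1-b(v,v+y)\ge b(v,v-y)$ for $y>0$. Hence $\PP(\xi\ge l)\ge\PP(\xi\le-l)$ for all $l\ge1$. The variable $\xi'=\min(\xi,n)$ therefore satisfies
\[
\E\,\xi'\ge0,\qquad\E\,\xi'^2\ge\PP(\xi\ge1)=q_{2v}\ge q_{2a}.
\]
Let $\Psi(x)=N^2-x^2$. We have $\Psi(v+\xi')\ge0$, and $\xi'=\xi$ whenever $v+\xi\in I$. Thus
\[
(M_{\ge a}\Psi)(v)\le\E\,\Psi(v+\xi')\le\Psi(v)-q_{2a}.
\]
Applying $G_a$ gives $q_{2a}G_a\mathbf 1\le\Psi\le N^2$, which is the first claim.

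The lower bound in \eqref{greendiag} follows from $G_a(a,a)\ge\sum_kM(a,a)^k$ and \eqref{diag}. The vector $(\Id-M_{\ge a})\mathbf 1$ is non-negative, and its entry at $a$ is at least $b(a,a-\frac12)=q_{2a-1}$. Applying $G_a$ to it gives $1\ge G_a(a,a)\,q_{2a-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ext} (ii)]
Put $R=\sqrt{mN}$, and let $\widehat M$ be the restriction of $M$ to $\{a\in I:a>m\}$. An empty determinant is taken to be $1$. Repeated use of Cramer's rule gives
\begin{equation}\label{split}
-\log p_{N,\epsilon_N}=\sum_{a\in I,\ a\le m}\log G_a(a,a)-\log\det(\Id-\widehat M).
\end{equation}
By \eqref{greendiag} and \eqref{qlog}, for $a\ge1$,
\[
\log G_a(a,a)=\frac m{16a}+O\Big(1+\sqrt{\frac ma}+\frac m{a^2}\Big).
\]
The term $a=\frac12$, if present, is $O(m+\log N)$ by the first claim of Lemma~\ref{L:green}. So the sum in \eqref{split} equals
\begin{equation}\label{low}
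\frac m{16}\log\min(m,N)+O(m+\log N).
\end{equation}

The last term of \eqref{split} is present only if $m<N/2$. We expand it into traces and cut off the series by means of a spectral gap, as was done for $m=1$ in \cite{KPTTZ}. By \eqref{qbounds}, $q_{2a}\ge\frac12\erfc(1)$ for $a>m$. By Section~\ref{S:bern} and Lemma~\ref{L:green}, the eigenvalues of $\widehat M$ therefore lie in $(0,1-1/(CN^2)]$. Let $k_0=\lceil R^{1/5}\rceil$. By \eqref{tr1} and Lemma~\ref{L:symbol}, for $k\le k_0$,
\begin{equation}\label{dom}
\Tr\widehat M^k\le\sum_{a\in I,\ a>m}M^k(a,a)\le\frac{CR}{\sqrt k}+CkR^{2/3}\le\frac{CR}{\sqrt k}.
\end{equation}
For $0<\lambda<1$ we have $\sum_{k>k_0}\lambda^k/k\le-\lambda^{k_0}\log(1-\lambda)$. Hence
\begin{equation}\label{high}
-\log\det(\Id-\widehat M)=\sum_{k\le k_0}\frac{\Tr\widehat M^k}k+O(R^{9/10}\log N).
\end{equation}
As $R\ge\sqrt N$, the error is $o(R)$, and the whole expression is $O(R)$.

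By passing to subsequences, we may assume that $m/N$ either stays bounded away from zero or tends to zero. In the first case $R=O(m)$. Then \eqref{split} equals $\frac m{16}\log N+O(m)$, which proves the claim.

Let $m=o(N)$. A closed path of length $k$ that contributes to $\Tr M^k$ but not to $\Tr\widehat M^k$ visits some $a\le m$. By cyclicity,
\[
0\le\Tr M^k-\Tr\widehat M^k\le k\sum_{a\in I,\ a\le m}M^k(a,a)\le km.
\]
Thus $R^{-1}\Tr\widehat M^k\to(2\pi k)^{-1/2}$ for fixed $k$, by \eqref{moments}. In view of \eqref{dom}, dominated convergence shows that \eqref{high} equals $(\zeta(3/2)/\sqrt{2\pi}+o(1))R$. Finally, \eqref{low} equals $\frac m{16}\log N+o(R)$, because $m\log(N/m)=o(R)$. Adding the two contributions completes the proof.
\end{proof}

\end{document}
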